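# Sharp Laws for Separation Time and the Fraction of No Separation along Weak Stability Boundary Transfers

Claude

*Autonomous unpublished manuscript*

## Abstract

Nolton, Tomita, Shimane and Ho sampled separation times on two-dimensional grids around weak stability boundary transfers. They found that separation is fastest at perilune, and that the fraction of states that do not separate varies inversely with the finite-time Lyapunov exponent (FTLE). This study proves quantitative laws for the full six-dimensional uncertainty ball in the nonlinear elliptic restricted three-body problem. Near the Moon, the separation time has a universal distribution with explicit error bounds, and the eigenvector grid overestimates its minimum by a factor that tends to two. Across a low perilune of distance $q$, the fraction of no separation is asymptotic to $Cq^5$, with $C$ identified. If the time window starts at perilune, this fraction is of order $\exp(-\tfrac52T\sigma)$, where $\sigma$ is the FTLE. If the window crosses perilune, the FTLE stays bounded while the fraction tends to zero.

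## Introduction

Weak stability boundary transfers (WSBTs) save propellant by passing through sensitive regions of the restricted three-body problem [1, 2]. This sensitivity matters in two operational settings. A navigator needs to know how soon any state compatible with an orbit determination (OD) solution can leave the nominal. An observer of a non-cooperative object needs to know how many such states remain indistinguishable from it.

Nolton et al. [3] introduced the separation time to address both questions. They evaluated it along two Earth–Moon transfers, on grids built from an eigenvector of the Cauchy–Green tensor (CGT). Their conclusions are numerical and concern two-dimensional slices of the uncertainty. They do not give a scaling law, or establish that the grid contains the worst case.

Several other tools bear on the problem. Phung and Shimane [4] use the FTLE to assess high-fidelity reference orbits. Kulik et al. [5] and Down et al. [6] measure linearization error with state transition tensors. Beron-Vera [7] expresses the short-time CGT through the tidal tensor. In dynamical systems theory, the non-separating states form a Bowen ball, whose volume Bowen and Ruelle [8] estimated for hyperbolic flows. Duc and Siegmund [9] showed that, along a fixed smooth trajectory, its infinitesimal volume is determined by the linearized flow. They related this volume to the FTLEs when separation is tested only at the two endpoints. These results do not give the volume across a close passage, where the derivatives of the flow become unbounded.

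In this work, we obtain three results that appear to be new.

1. The distribution of the separation time near the Moon is found in closed form, with explicit nonlinear error bounds (Theorem 1).
2. The fraction of no separation across a low perilune obeys a fifth-power law (Theorem 2). The OD ball need not be small compared with the perilune distance.
3. The inverse relation with the FTLE holds with exponent $5/2$ for windows that start at perilune, and fails for windows that cross it (Theorem 3).

The proofs use the regularization of Sperling [10] and Burdet [11]. Pericenter sections, and the computation of phase volume as a flux, are established tools in collision problems [12, 13].

We first introduce the dynamics. We then construct coordinates adapted to a perilune passage, and apply them to navigation and detection. All results are analytical.

## Dynamical System

### Equations of Motion

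Let $y$ be the Moon-centered position in the rotating-pulsating frame, and let primes denote derivatives with respect to the true anomaly $f$ of the primaries. The elliptic restricted three-body problem (ER3BP) is [14]

$$
y''=Wy'+\gamma\nabla\Omega,\qquad \gamma=\frac1{1+e\cos f},\qquad Wy'=(2y_2',-2y_1',0),
$$

$$
\Omega=\tfrac12\left[(y_1+1-\mu)^2+y_2^2-e\cos f\,y_3^2\right]+\frac{1-\mu}{|y+e_1|}+\frac{\mu}{|y|}.
$$

With $\hat y=y/|y|$, the Hessian of $\gamma\Omega$ is

$$
H=\frac{\gamma\mu}{|y|^3}\,(3\hat y\hat y^T-I)+H_E. \tag{1}
$$

For the Earth–Moon values $\mu\approx0.01215$ and $e=0.0549$, and for $|y|\le1/4$, we have $\|H_E\|\le[1+2(1-\mu)(4/3)^3]/(1-e)<6.1$.

We also use the Moon-centered non-rotating frame, with physical time $t$. Put $X=\ell Ry$ and $V=\dot X$. Here $\ell=(1-e^2)\gamma$, $R$ is the rotation by $f$, and $\ell^2\dot f=\sqrt{1-e^2}$. Then

$$
\dot V=\mu g(X)+P(X,t),\qquad g(X)=-X/|X|^3, \tag{2}
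$$

where the tidal term $P$ is smooth away from the Earth and $P(0,t)=0$. The flow preserves $dX\,dV$.

The two states are related by $(X,V)=L(t)(y,y')$. The matrix $L$ is block lower triangular, with diagonal blocks $\ell R$ and $\ell\dot fR$. Hence $\det L=(1-e^2)^{3/2}$.

### Cauchy–Green Tensor and Finite-Time Lyapunov Exponent

Let $\Phi$ be the state transition matrix of $(y,y')$ over the window $[f_0,f_0+T]$, which is $[t_0,t_1]$ in physical time. The CGT is $\Phi^T\Phi$, and the FTLE is $\sigma=T^{-1}\log\|\Phi\|$.

### Weak Stability Boundary Transfers

WSBTs are generated from periapsis states about the Moon [2, 3]. At a perilune with radius $r_p=|X|$ and Kepler energy $E$, the osculating eccentricity is $1+2Er_p/\mu$. A low perilune at bounded energy is therefore nearly parabolic. Our results use only such local properties, and they apply equally to arcs that are not WSBTs.

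## Method for Separation Time Analysis

### Separation Time

Bars denote nominal quantities, and $\xi=y-\bar y$. The OD ball consists of the initial offsets

$$
\xi(f_0)=\delta r\,a,\qquad \xi'(f_0)=\delta v\,u,\qquad |a|\le1,\quad |u|\le1 .
$$

As in [3], the separation time $t_{\rm sep}$ is the elapsed true anomaly at which $|\xi|$ first reaches $2\delta r$ or $|\xi'|$ first reaches $2\delta v$. The *tube* is the set $|\xi|\le2\delta r$. We study three quantities:

- $t_{\min}$ is the infimum of $t_{\rm sep}$ over the ball.
- $t_{\max}$ is its supremum over the states with $|a|=1$.
- $F(T)$, the fraction of no separation, is the fraction of the ball's volume with $t_{\rm sep}>T$. We call these states *survivors*.

The grid of [3] is the slice $a=\pm\epsilon_r\nu_r$, $u=\pm\epsilon_v\nu_v$, with $\epsilon_r,\epsilon_v\in(0,1]$. Here $(\nu_r,\nu_v)$ is a unit eigenvector of the CGT.

### Perilune Coordinates

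A perilune is a point where $X\cdot V=0$ and $|X|$ has a local minimum. Label it by $\lambda=(\tau,E,n,p)$, where $\tau$ is its time, $n$ is a unit vector, $p\perp n$, and

$$
X=r_pn,\qquad V=p/r_p,\qquad |p|^2=2\mu r_p+2Er_p^2 .
$$

For small $p$, the radius $r_p=|p|^2/(\mu+\sqrt{\mu^2+2E|p|^2})$ is smooth in $\lambda$. The value $p=0$ represents a collision. Let $\Psi_t(\lambda)$ be the state $(X,V)$ at time $t$.

Introduce the regularizing time $s$ by $dt=r\,ds$, with $r=|X|$ and $s=0$ at perilune. Put $\rho^2=|p|^2+\mu^2s^2$. The symbol $O_j$ denotes a smooth function of $(s,\lambda)$ that is $O(\rho^j)$. Differentiation in $s$ or $p$ lowers $j$ by one. Differentiation in $\tau$ or $E$, or along a joint rotation of $(n,p)$, does not lower it.

**Lemma 1.** *The solution depends smoothly on $(s,\lambda)$, including at $p=0$. For small $\rho$,*

$$
X=\frac{|p|^2-\mu^2s^2}{2\mu}\,n+sp+O_4,\qquad r=\frac{\rho^2}{2\mu}+O_4,\qquad t-\tau=\frac{|p|^2s}{2\mu}+\frac{\mu s^3}{6}+O_5. \tag{3}
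$$

*At times when the orbit is not at a primary, $\Psi_t$ is a local diffeomorphism, and*

$$
dX\,dV=\left(1+O(r_p^3)\right)d\tau\,dE\,d^2n\,d^2p. \tag{4}
$$

*Proof.* Put $\mathcal E=|V|^2/2-\mu/r$ and $A=|V|^2X-(X\cdot V)V-\mu X/r$. Differentiating with (2) gives the Sperling–Burdet system

$$
X_{ss}=2\mathcal EX-A+r^2P,\qquad r_{ss}=2\mathcal Er+\mu+rX\cdot P,\qquad t_s=r,
$$

$$
\mathcal E_s=X_s\cdot P,\qquad A_s=2(X_s\cdot P)X-(X\cdot P)X_s-(X\cdot X_s)P .
$$

This system is smooth. So are its initial data,

$$
(X,X_s,r,r_s,\mathcal E,A,t)=(r_pn,\ p,\ r_p,\ 0,\ E,\ (\mu+2Er_p)n,\ \tau).
$$

Both $X$ and $r$ are $O_2$. Hence $X_{ss}=-\mu n+O_2$ and $r_{ss}=\mu+O_2$, and integration gives (3).

The volume $dX\,dV$ equals the flux through the section $X\cdot V=0$ during $d\tau$. Write $X=r_pn$ and $V=V_rn+p/r_p$, so that $dX\,dV=dr_p\,d^2n\,dV_r\,d^2p$. On the section,

$$
\dot V_r=\frac{|p|^2}{r_p^3}-\frac{\mu}{r_p^2}+n\cdot P,\qquad
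\left|\frac{\partial E}{\partial r_p}\right|=\frac{|p|^2}{r_p^3}-\frac{\mu}{r_p^2}=\frac{\mu+2Er_p}{r_p^2}.
$$

The density in (4) is the ratio of these two quantities, namely $1+r_p^2\,n\cdot P/(\mu+2Er_p)$. By continuity it equals one at $p=0$, so the Jacobian of $\Psi_t$ does not vanish there either. ∎

### Deviations across a Low Passage

A *low passage* is a sequence of nominals, windows and OD balls with the following properties.

- The nominal perilunes satisfy $\bar p\neq0$ and $\bar\lambda\to\lambda_*=(\tau_*,E_*,n_*,0)$.
- The windows converge to $[t_0^*,t_1^*]$, with $t_1^*>\tau_*$. On this interval, the regularized orbit $\lambda_*$ meets a primary only at $\tau_*$.
- Either $t_0^*<\tau_*$ (a *crossing*), or $t_0=\bar\tau$ throughout (a *departure*).
- The radii $\delta r$ and $\delta v$ tend to zero with a fixed ratio.

Let $q=|\bar y|$ at perilune and $h=|\bar p|$, so that $h^2\sim2\mu\ell q$. No relation between $\delta r$ and $q$ is assumed. Constants $c,C>0$ are uniform along the sequence.

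Put $\hat p=\bar p/h$ and $\hat b=\bar n\times\hat p$. Introduce coordinates $w_0\in\mathbb R$ and $w\in\mathbb R^5$ by

$$
E=\bar E+w_0,\quad \tau=\bar\tau+\frac{h^4w_1}{4\mu^3},\quad n=Q\bar n,\quad p=Q\Big(\bar p+\frac{h^2}{2\mu}(w_2\hat p+w_4\hat b)\Big), \tag{5}
$$

where $Q$ has rotation vector $\frac h{2\mu}\bar n\times(w_3\hat p+w_5\hat b)$. For bounded $(w_0,w)$, Eq. (4) becomes

$$
dX\,dV=(1+o(1))\,\frac{h^{10}}{64\mu^7}\,dw_0\,d^5w. \tag{6}
$$

**Lemma 2.** *Every trajectory that satisfies $|\xi|<2\delta r$ and $|\xi'|<2\delta v$ on $[\bar\tau,t_1]$ has $|(w_0,w)|\le C\delta v$.*

*Proof.* At $t_1$, the state is within $C\delta v$ of the nominal. By Lemma 1 and the inverse function theorem, $|\lambda-\bar\lambda|\le C\delta v$. This bounds $w_0$, and it shows that $\mathcal E$ stays bounded along the trajectory.

Next rescale by $\hat t=(t-\bar\tau)/h^3$, $\hat X=X/h^2$ and $\hat V=hV$. On bounded sets, (2) becomes Kepler's equation plus a term that is $O(h^6)$ in $C^1$.

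For $0\le\hat t\le1$, the nominal's rescaled speed is bounded above and below by (3). The two rescaled velocities differ by at most $\beta=Ch\,\delta v$. The identity $\mu/r=|V|^2/2-\mathcal E$ then places both rescaled radii in a fixed compact subinterval of $(0,\infty)$.

Let $m_0$ be the distance between the rescaled positions at $\hat t=0$. Let $\Gamma(\hat t)$ be the difference between the two values of $g(\hat X)$. Since $g$ is a diffeomorphism of $\mathbb R^3\setminus\{0\}$,

$$
|\Gamma(0)|\ge cm_0,\qquad |d\Gamma/d\hat t|\le C(m_0+\beta).
$$

Integrating the difference of the accelerations over $[0,b]$, with $b\le1$, gives

$$
2\beta\ge\mu cb\,m_0-C(b^2+h^6)(m_0+\beta).
$$

A small fixed $b$ yields $m_0\le C\beta$. The two rescaled states at $\hat t=0$ therefore differ by $O(h\,\delta v)$.

At the nominal perilune, the $\hat t$-derivative of $\hat X\cdot\hat V$ tends to $2\mu^2>0$. By the implicit function theorem, the rescaled perilune data are functions of the rescaled state at $\hat t=0$, with uniformly bounded derivatives:

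$$
h^{-3}|d\tau|+|dn|+h^{-1}|dp|\le C\left(h^{-2}|dX|+h|dV|\right). \tag{7}
$$

This is the same perilune as in the first paragraph, because $r_{ss}>0$ for small $s$. Hence

$$
|\tau-\bar\tau|\le Ch^4\delta v,\qquad |n-\bar n|\le Ch\,\delta v,\qquad |p-\bar p|\le Ch^2\delta v .
$$

By (5), $|w|\le C\delta v$. ∎

To describe the deviations in this region, define $D=\tan\phi$, with $|\phi|<\pi/2$, by Barker's equation

$$
t-\bar\tau=\frac{h^3}{2\mu^2}\Big(D+\frac{D^3}3\Big).
$$

Write $c_\phi=\cos\phi$ and $s_\phi=\sin\phi$. In the orthonormal frame $(c_\phi\hat p-s_\phi\bar n,\ c_\phi\bar n+s_\phi\hat p,\ \hat b)$, put

$$
M(\phi)=\begin{pmatrix}
s_\phi c_\phi^4 & c_\phi^3(1-2c_\phi^2)&0&0&0\\
c_\phi^5 & s_\phi c_\phi^2(1+2c_\phi^2)&-c_\phi&0&0\\
0&0&0&c_\phi^2&-s_\phi c_\phi
\end{pmatrix}. \tag{8}
$$

Finally, let $\zeta(t)=\partial_E\Psi_t(\lambda_*)$ for $t\ne\tau_*$, and set $\zeta(\tau_*)=0$.

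**Lemma 3.** *The function $\zeta$ is continuous. Uniformly over the window and over $|(w_0,w)|\le C\delta v$,*

$$
(X-\bar X,\ V-\bar V)(t)=w_0\,\zeta(t)+\big(0,\ M(\phi(t))w\big)+o(1)\,|(w_0,w)|. \tag{9}
$$

*Proof.* The leading terms of (3) describe an exact Kepler parabola. Its velocity is $V^0=2\mu(p-\mu sn)/\rho^2$. From $V=X_s/r$ and (2),

$$
V=V^0+\frac{O_5}{\rho^2r},\qquad \dot V=\dot V^0+O(\rho^{-2}),\qquad |\dot V^0|=O(\rho^{-4}).
$$

For any parameter,

$$
\partial X|_t=\partial X|_s-V\,\partial t|_s,\qquad \partial V|_t=\partial V|_s-\dot V\,\partial t|_s .
$$

Substituting (3) gives the following orders for small $\rho$. The last column compares $\partial V|_t$ with its value for the parabola at the same $s$.

| Parameter | Derivative of $X$ | Derivative of $V$ | Difference from parabola |
|---|---|---|---|
| $\tau$ | $\rho^{-1}$ | $\rho^{-4}$ | $\rho^{-2}$ |
| $p$ | $\rho$ | $\rho^{-2}$ | $1$ |
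| rotation | $\rho^2$ | $\rho^{-1}$ | $\rho$ |
| $E$ | $\rho^4$ | $\rho$ | $\rho$ |

Outside a fixed neighborhood of perilune, $\Psi_t$ is smooth in $\lambda$ with bounded derivatives. Near perilune, $\rho\le C(|p|+|t-\tau|^{1/3})$. The last row therefore shows that $\zeta$ is continuous and that $\partial_{w_0}\Psi_t\to\zeta(t)$ uniformly.

In (5), the first three rows are multiplied by constants times $h^4$, $h^2$ and $h$, respectively. Since $\rho\ge|p|\sim h$, we obtain $\partial_wX=O(h)$ and $\partial_wV=O(h/\rho)$. Moreover, $\partial_wV$ differs from its parabolic value by $O(h)$.

For the parabola with the nominal $(\tau,n,p)$, we have $D=\mu s/h$ and

$$
V^0=\frac{2\mu}h\,\frac{\hat p-D\bar n}{1+D^2},\qquad
\dot V^0=-\frac{4\mu^3}{h^4}\,\frac{(1-D^2)\bar n+2D\hat p}{(1+D^2)^3}.
$$

Translation in time gives $\partial_\tau V^0=-\dot V^0$. Kepler scaling gives $\partial_hV^0=-[V^0+3(t-\bar\tau)\dot V^0]/h$. With the factors in (5), these are the first two columns of (8). The remaining three columns are infinitesimal rotations of $V^0$.

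Now fix a large $N$. On $|t-\bar\tau|\le Nh^3$, Eqs. (3) and (5) give $\mu s/h=D(t)+o(1)$ for every neighbor under consideration. Thus $\partial_wV=M(\phi(t))+o(1)$ there.

On the rest of the window, $|t-\tau|\le C\rho^3$ gives $\rho\ge cN^{1/3}h$ near perilune. Both $\partial_wV$ and $M$ are then $O(N^{-1/3}+h)$. Since $N$ is arbitrary, $\partial_wV-M\to0$ uniformly. Integration along the segment from the origin to $(w_0,w)$ proves (9). ∎

## Analytical Results

### Navigation of Cooperative Spacecraft

A standard comparison argument gives a guarantee at any point of a transfer.

**Proposition 1.** *Suppose $\|H\|\le\kappa^2$ in the tube over the window. Put $m=\max\{\kappa\,\delta r/\delta v,\ \delta v/(\kappa\,\delta r)\}$. Then*

$$
t_{\min}\ge\min\left\{T,\ \frac1\kappa\log\frac{2+\sqrt{3+m^2}}{1+m}\right\}.
$$

*Proof.* Before separation, $\xi''=W\xi'+\bar H\xi$, where $\bar H$ is the average of $H$ along the segment from $\bar y$ to $y$. Since $\xi'\cdot W\xi'=0$, the quantities $|\xi|$ and $|\xi'|$ grow at rates at most $|\xi'|$ and $\kappa^2|\xi|$. After an elapsed anomaly $x$, both $|\xi|/\delta r$ and $|\xi'|/\delta v$ are therefore at most $\cosh\kappa x+m\sinh\kappa x$. Setting this expression equal to two gives the bound. ∎

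Near the Moon, the whole distribution can be determined. Evaluate the following on the nominal at $f_0$:

$$
k=\frac{\gamma\mu}{|\bar y|^3},\qquad G=3\hat y\hat y^T-I,\qquad \theta=\frac{\delta v}{k\,\delta r},\qquad \Lambda^2=k\Big(\frac{\delta r}{\delta v}\Big)^2 .
$$

The eigenvalues of $G$ are $2,-1,-1$. For $z>0$, let $\eta$ bound $\|H/k-G\|$ in the tube over $[f_0,f_0+z\theta]$. Define

$$
\alpha=4\theta z+\frac{(2+\eta)z^2}{\Lambda^2},\qquad
\varepsilon=\alpha+\eta\min\Big\{z,\ \frac{3+\alpha}{1-\eta}\Big\}.
$$

**Theorem 1.** *Suppose $z<\Lambda^2/2$, $\eta<1$ and $\varepsilon<1$. Then every state of the OD ball satisfies*

$$
|u+zGa|<2-\varepsilon\quad\Longrightarrow\quad t_{\rm sep}>z\theta\quad\Longrightarrow\quad|u+zGa|<2+\varepsilon. \tag{10}
$$

*In particular:*

1. *$t_{\min}\ge z\theta$ if $z<(1-\varepsilon)/2$, and $t_{\min}\le z\theta$ if $z\ge(1+\varepsilon)/2$.*
2. *$t_{\max}\ge z\theta$ if $z<3-\varepsilon$, and $t_{\max}\le z\theta$ if $z\ge3+\varepsilon$.*
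3. *For $z\ge3$, we have $4z^{-3}(1-\varepsilon/2)^3\le F(z\theta)\le4z^{-3}(1+\varepsilon/2)^3$.*

*Proof.* Before separation, $|\xi-\xi(f_0)|\le2\delta v(f-f_0)$. Since $z<\Lambda^2/2$, the position threshold cannot be the one reached by $f_0+z\theta$. Moreover,

$$
|\xi''-kG\xi(f_0)|\le4\delta v+\eta k\,\delta r|a|+2(2+\eta)k\,\delta v\,(f-f_0).
$$

Integrate, and use $k\theta^2=\Lambda^{-2}$. For every $z'\le z$ up to separation,

$$
\left|\xi'(f_0+z'\theta)/\delta v-u-z'Ga\right|\le\eta z|a|+\alpha. \tag{11}
$$

Suppose first that $|u+zGa|<2-\varepsilon$. Then $z|a|\le z|Ga|<3$, so the right side of (11) is at most $\varepsilon$. By convexity and $|u|\le1$, we have $|u+z'Ga|<2-\varepsilon$ for all $z'\le z$. The velocity threshold is therefore not reached.

Suppose next that $t_{\rm sep}>z\theta$. Then (11) gives $z|a|<3+\eta z|a|+\alpha$. The right side of (11) is again at most $\varepsilon$, which completes the proof of (10).

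For item 1, the maximum of $|u+zGa|$ is $1+2z$, attained at $a=u=\hat y$. For item 2, $|a|=1$ implies $|u+zGa|\ge z-1$, and the choice $a=u\perp\hat y$ gives the value $|z-1|$.

For item 3, fix $u$. Since $\det G=2$, the ellipsoids $|u+zGa|<2\pm\varepsilon$ have $(2\pm\varepsilon)^3/(2z^3)$ times the volume of the unit ball. The smaller one lies inside that ball when $z\ge3$. ∎

The error can be bounded without propagating any neighbor. Suppose that the nominal speed is at most $v$, that the tube lies in $|y|\le1/4$, and that $d=(vz\theta+2\delta r)/|\bar y(f_0)|<1$. Equation (1) and $\|D^2g(y)\|\le6/|y|^4$ allow the choice

$$
\eta=2\left[\Big(1+\frac{e\,z\theta}{1-e}\Big)(1-d)^{-3}-1\right]+\frac{6.1}k. \tag{12}
$$

At a low passage with $\delta r/q\to0$, this tends to zero for each fixed $z$. Starting from perilune, we therefore have

$$
t_{\min}\sim\frac{(1+e\cos f_0)\,\delta v}{2\mu\,\delta r}\,q^3,\qquad t_{\max}\sim6\,t_{\min}. \tag{13}
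$$

The bounds are already useful at the scales of [3]. Take $\delta r=2.6\times10^{-5}$, $\delta v=9.8\times10^{-5}$ and $|\bar y|=5.2\times10^{-3}$, which are about 10 km, 10 cm/s and 2000 km. With $f_0=\pi/2$, $v=2.25$ and $z\le0.54$, substitution in (12) gives $\eta<0.127$ and $\varepsilon<0.07$. Hence $0.46\,\theta\le t_{\min}\le0.54\,\theta$, where $\theta$ is about 16 seconds.

### Detection of Non-cooperative Objects

The time scale of Theorem 1 is much shorter than a detection window. We now determine how much of the ball survives an entire passage.

Define a norm on $\mathbb R^5$ by

$$
\mathcal N(w)=\begin{cases}
\sup_{|\phi|<\pi/2}|M(\phi)w| & \text{for a crossing},\\[2pt]
\max\big\{2|M(0)w|,\ \sup_{0\le\phi<\pi/2}|M(\phi)w|\big\} & \text{for a departure}.
\end{cases}
$$

It is a norm because, by (8), $M(\phi)w$ vanishes on an interval only when $w=0$. Let $K$ be the volume of its unit ball. In each of the two cases, $K$ is a universal number.

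Put $\|(\xi,\xi')\|_B=\max\{|\xi|\,\delta v/\delta r,\ |\xi'|\}$ and

$$
S=\max\Big\{\|L^{-1}\zeta(t_0^*)\|_B,\ \tfrac12\max_{t_0^*\le t\le t_1^*}\|L^{-1}\zeta(t)\|_B\Big\}.
$$

The number $S$ measures the sensitivity of the limiting orbit to its energy. It is finite by Lemma 3 and positive by Lemma 1.

**Theorem 2.** *For every low passage of the ER3BP,*

$$
F(T)\ \sim\ \frac{18(1-e^2)K}{\pi^2\mu^2S}\Big(\frac{\delta v}{\delta r}\Big)^3q^5. \tag{14}
$$

*For a crossing, $0<K<40$.*

*Proof.* By Lemma 2, all survivors lie in the region where (9) holds. Split the window at $|t-\bar\tau|=h$.

On the inner part, $\zeta=o(1)$ and $L=L(\tau_*)+o(1)$. The range of $\phi$ there exhausts $(-\pi/2,\pi/2)$ for a crossing, and $[0,\pi/2)$ for a departure. On the outer part, $M=o(1)$.

Let $\chi$ be the value of $\ell\dot f$ at $\tau_*$, so that $\|L(\tau_*)^{-1}(0,U)\|_B=|U|/\chi$ for every $U\in\mathbb R^3$. Equation (9) gives

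$$
\max\Big\{\|(\xi,\xi')(t_0)\|_B,\ \tfrac12\sup_t\|(\xi,\xi')(t)\|_B\Big\}
=(1+o(1))\max\Big\{S|w_0|,\ \frac{\mathcal N(w)}{2\chi}\Big\}.
$$

A state is a survivor if the left side is less than $\delta v$, and only if it is at most $\delta v$. The survivors therefore lie between the $1-o(1)$ and $1+o(1)$ multiples of

$$
\{|w_0|\le\delta v/S\}\times\{\mathcal N(w)\le2\chi\,\delta v\}.
$$

By (6) and the value of $\det L$, their volume in $(y,y')$ is asymptotic to

$$
(1-e^2)^{-3/2}\,\frac{h^{10}}{64\mu^7}\,\frac{2\delta v}S\,(2\chi\,\delta v)^5K .
$$

Substitute $h^2\sim2\mu\ell q$ and $\ell\chi\to\sqrt{1-e^2}$. Division by the ball's volume $(4\pi/3)^2\delta r^3\delta v^3$ gives (14).

To bound $K$ for a crossing, put $x=w_1-w_3$. The constraint at $\phi=0$ is $x^2+w_2^2+w_4^2\le1$. The mean of the squared constraints at $\phi=\pm\pi/4$ is

$$
\tfrac5{16}\big(w_1-\tfrac65x\big)^2+\tfrac14w_5^2\ \le\ 1-\tfrac1{20}x^2-\tfrac12w_2^2-\tfrac14w_4^2 .
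$$

The area of this ellipse in $(w_1,w_5)$ is $8\pi/\sqrt5$ times the right side. The right side has mean $21/25$ over the unit ball. Thus $K\le\frac{4\pi}3\cdot\frac{8\pi}{\sqrt5}\cdot\frac{21}{25}<40$. ∎

The exponent has a direct interpretation. Survival restricts the perilune time to a width of order $q^2$. It restricts two components of angular momentum to order $q$ each, and two apse angles to order $q^{1/2}$ each. The passage places no comparable restriction on the energy.

The upper bound extends to transfers with any number of revolutions.

**Corollary 1.** *Fix $E_0$, the ratio $\delta r/\delta v$, and $t_*>0$. Suppose the window contains $[\bar\tau,\bar\tau+t_*]$ for a perilune with $|\bar E|\le E_0$. If $q$ and $\delta v$ are sufficiently small, then $F(T)\le Cq^5$. The constant is independent of $T$ and of the rest of the trajectory.*

*Proof.* Shrink $t_*$ so that no collision orbit with $|E|\le E_0$ meets a primary during $(\tau,\tau+t_*]$. These orbits form a compact family modulo the period of the primaries. Lemma 2 therefore holds on $[\bar\tau,\bar\tau+t_*]$ with a uniform constant. By (6), the survivors occupy a volume at most $Ch^{10}\delta v^6$ at time $\bar\tau$. Their volume at $t_0$ is the same. ∎

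### Comparison between FTLE and Separation Time

**Theorem 3.** *Consider a low passage.*

1. *For a departure, $T\sigma=2\log(1/q)+O(1)$. Consequently,*

$$
\log F(T)=-\tfrac52\,T\sigma+O(1).
$$

2. *For a departure with $\delta r/q\to0$, the smallest separation time on the grid of the most unstable eigenvector is asymptotic to $2\,t_{\min}$. If $\nu_r$ and $\nu_v$ are normalized separately, it is asymptotic to $\sqrt3\,t_{\min}$.*
3. *For a crossing, the CGT converges to a finite positive definite matrix, while $F(T)\to0$. On any grid with nonzero directions $\nu_r$ and $\nu_v$, the surviving fraction of the area is at most $C\sqrt q/(|\nu_r||\nu_v|)$.*

*Proof.* In both cases,

$$
\Phi=L(t_1)^{-1}\,D\Psi_{t_1}\,(D\Psi_{t_0})^{-1}L(t_0). \tag{15}
$$

By Lemma 1, $D\Psi_{t_1}$ converges to an invertible matrix.

*Item 1.* By (7), the rows of $(D\Psi_{\bar\tau})^{-1}$ for $\tau$, $n$ and $p$ have position part $O(h^{-2})$ and velocity part $O(h)$. Since $\dot{\mathcal E}=V\cdot P=O(h)$ at perilune, the remaining row is

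$$
dE=\frac{\mu}{r_p^2}\,\bar n\cdot dX+\bar V\cdot dV+O(h)\,d\tau. \tag{16}
$$

Its position part has order $h^{-4}$ and dominates all the other entries. Thus $q^2\Phi$ converges to a nonzero multiple of the rank-one matrix $L^{-1}\zeta(t_1^*)\,(\hat y^T,0)$, where $\hat y$ is the limiting radial direction. This gives the formula for $\sigma$, and Theorem 2 gives the formula for $F$.

*Item 2.* The rank-one limit shows that $(\nu_r,\nu_v)\to(\hat y,0)$, up to sign. The supremum of $|u+zGa|$ on the grid therefore tends to $2z$. By (10), the first separation on the grid occurs at $z\to1$. Over the full ball it occurs at $z\to1/2$.

For the normalized grid, apply $\Phi^T$ to the leading left singular vector, which tends to the direction of $L^{-1}\zeta(t_1^*)$. By (15) and (16), $\nu_v$ is parallel to $R^T(\bar V+O(h))$. Its direction thus becomes perpendicular to $\hat y$. The supremum of $|u+zGa|$ tends to $\sqrt{1+4z^2}$, so the first separation occurs at $z\to\sqrt3/2$.

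*Item 3.* Here $D\Psi_{t_0}$ also converges to an invertible matrix. Hence so does $\Phi$, while $F\to0$ by Theorem 2.

By Lemma 2 and (5), the survivors at $t_0$ lie within $Ch\,\delta v$ of a curve of length $C\delta v$, along which only $E$ varies. They are covered by $O(1/h)$ balls of radius $Ch\,\delta v$. Their intersection with any plane therefore has area at most $Ch\,\delta v^2$. The grid has area of order $|\nu_r||\nu_v|\,\delta v^2$, and $h$ has order $\sqrt q$. ∎

Item 1 makes precise the inverse trend observed in [3], and item 3 marks its limit. The CGT compares only the two ends of a window. It does not record velocity deviations that peak at perilune and subside afterwards, and these deviations determine survival.

## Conclusion

This paper derived the dependence of separation on lunar distance for the full OD ball in the nonlinear ER3BP.

For navigation, the natural time scale is $\theta=\delta v\,|\bar y|^3/(\gamma\mu\,\delta r)$. Near the Moon, the first neighbor separates at $\theta/2$, and every neighbor with the full position error has separated by $3\theta$. The surviving fraction at a later time $z\theta$ is $4/z^3$, within the explicit errors of Theorem 1. At a low perilune, the eigenvector grid overstates the safe time by a factor that tends to two.

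For detection, a low passage leaves a fraction of the ball asymptotic to a constant times $q^5$. The FTLE predicts the order of this fraction when the window starts at perilune, but not when the window crosses it.

Both primaries were treated as point masses. Theorem 1 and Proposition 1 apply at finite mission parameters. Theorems 2 and 3 are asymptotic, and their error at a particular perilune above the lunar surface has not been bounded. For windows with several low passages, only the upper bound of Corollary 1 is established.
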